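\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hol}{{\mathcal H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Weighted $\dbar$ estimates without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le p\le2$ we characterize the subharmonic weights in the disk for which
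$\dbar u=f$ can be solved with the natural weighted $L^p$ estimate. For $p>2$ we
relax the doubling hypothesis, with a sharp bound on the atoms that may be
allowed, and we show that general subharmonic weights are no simpler than
arbitrary continuous ones.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about weighted $L^p$ estimates for the equation $\dbar u=f$ in the
unit disk $\D$. For $p=2$ and strictly subharmonic weights they go back to
H\"ormander and to Donnelly and Fefferman (see \cite{BO} for the case of the
disk). The results known for all $p$ require the Laplacian of the weight to be
regular. We want to find out how much of this regularity is really needed.

Put $\delta(z)=1-|z|^2$ and $[z,w]=|z-w|/|1-\bar wz|$. The hyperbolic distance is
$d(z,w)=\operatorname{artanh}[z,w]$, and $B(z,r)$ is the open hyperbolic disk. We
use the measures $d\lambda=dm/\delta^2$ and $d\nu=dm/\delta$, where $m$ is area,
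and the norms
\[
\|u\|_{p,\phi}=\|ue^{-\phi}\|_{L^p(\nu)},\qquad 1\le p\le\infty .
\]
We denote by $\av{F}{p,B}$ the $L^p$ norm of $F$ for the probability measure
$\lambda|_B/\lambda(B)$. The symbols $\lesssim$ and $\simeq$ indicate one-sided and
two-sided bounds up to constants. Unless otherwise stated,
$\phi\not\equiv-\infty$ is subharmonic in $\D$, and $\mu=\Delta\phi/2\pi$ is its
Riesz measure.

\begin{definition}
A weight $\phi$, subharmonic or not, satisfies $(E_p)$ if for every $f$ with
$\|\delta f\|_{p,\phi}<\infty$ there is a distributional solution of $\dbar u=f$ with
\begin{equation}\tag{$E_p$}
\|u\|_{p,\phi}\le C\|\delta f\|_{p,\phi},
\end{equation}
where $C$ does not depend on $f$. The measure $\mu$ satisfies $(M)$ if
\begin{equation}\tag{$M$}
\inf_{z\in\D}\mu(B(z,r))>0\quad\text{for some }r>0.
\end{equation}
\end{definition}

Our starting point is the main theorem of \cite{OC}, which is a counterpart in the
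disk of a theorem of Christ \cite{Ch} in the plane.

\begin{theorem*}[Ortega-Cerd\`a]
Suppose that $\mu$ satisfies $(M)$ and that $\mu(B(z,2r))\le A\mu(B(z,r))$ for all
$z\in\D$ and $r\le1$. Then $(E_p)$ holds for every $p\in[1,\infty]$.
\end{theorem*}

Later work has refined the estimates for doubling measures \cite{MMO,MO} and has
treated smooth weights of fast growth whose Laplacian is essentially constant at
its own scale \cite{AP}. For arbitrary subharmonic weights in bounded domains,
Forn{\ae}ss and Sibony \cite{FS} proved $L^p$ estimates when $1<p\le2$ and showed
that they fail when $p>2$. Berndtsson \cite{B92} obtained $L^p$ solutions, $p<2$,
for $L^1$ data. These results apply to $\phi=0$, for which $(E_p)$ is false, so
they do not tell us which weights satisfy $(E_p)$.

Below the exponent $2$ the doubling hypothesis can be deleted, and the remaining
hypothesis is necessary.

\begin{theorem}\label{small}
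Let $1\le p<2$. A subharmonic weight satisfies $(E_p)$ if and only if its Riesz
measure satisfies $(M)$. In that case there is a linear solution operator that
gives $(E_s)$ for all $s\in[1,p]$.
\end{theorem}

This is false for $p=2$, but there is again an exact answer: the estimate holds
when the weight stays away, in capacity, from the functions $\log|g|$. Let
$\capa F$ be the infimum of $\int|\nabla\xi|^2\,dm$ over all $\xi\in W^{1,2}_0(\D)$
with $\xi\ge1$ a.e.\ in a neighborhood of $F$.

\begin{theorem}\label{two}
A subharmonic weight $\phi$ satisfies $(E_2)$ if and only if there are $R,c>0$ such
that
\begin{equation}\label{capcond}
\capa\bigl\{w\in B(z,R):\ \bigl|\phi(w)-\log|g(w)|\bigr|>1\bigr\}\ge c
\end{equation}
for all $z\in\D$ and all rational functions $g\not\equiv0$.
\end{theorem}

\begin{example}
Let $G\in\Hol(\D)$ have simple zeros at the points of a maximal $1$-separated set,
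and let $\phi=\log|G|$. Then $(M)$ holds. On each disk $B(z,R)$ the quotient of $G$
by a suitable polynomial is uniformly close to $1$, so \eqref{capcond} fails. Thus
$(E_p)$ holds for all $p<2$ but not for $p=2$.
\end{example}

Theorem~\ref{two} is in the spirit of the positivity criteria of Kondratiev, Maz'ya
and Shubin \cite{KMS} for magnetic Schr\"odinger operators, in which one discards a
set of small capacity and optimizes over gauges. See \cite{GLR} for a capacitary
criterion for the unweighted $\dbar$ operator in planar domains, and \cite{EV,RS}
for Pauli operators whose magnetic field is a measure.

When $p>2$ some regularity is unavoidable. We will use the following notion.

\begin{definition}
The measure $\mu$ is \emph{$p$-regular} if there is a connected, relatively closed
set $X$, with $\supp\mu\subset X\subset\D$, that has these two properties.
\begin{itemize}
\item[$(D)$] There is $A\ge1$ such that $\mu(B(x,2r))\le A\bigl(1+\mu(B(x,r))\bigr)$
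for $x\in X$ and $r\le1$.
\item[$(N_p)$] Let $P_{x,r}(z)=\int_{B(x,r)}\log^+\frac r{d(z,w)}\,d\mu(w)$. For each
$M>0$, the means $\av{e^{P_{x,r}}}{p,B(x,r)}$ are bounded over all $x\in X$ and
$r\le1$ with $\mu(B(x,2r))\le M$.
\end{itemize}
\end{definition}

Doubling is thus required only for disks of large mass centered on $X$. The measure
may have atoms if $p<\infty$, and it may vanish on large open sets.

\begin{theorem}\label{large}
Let $2<p\le\infty$ and let $\mu$ be $p$-regular. Then $(E_p)$ holds if and only if
$(M)$ does. In that case there is a linear solution operator that gives $(E_s)$ for
all $s\in[1,p]$.
\end{theorem}

\begin{corollary}
Conditions $(E_p)$ and $(M)$ are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] $1\le p\le\infty$, the support of $\mu$ is connected, and
$\mu(B(x,2r))\le A\mu(B(x,r))$ for $x\in\supp\mu$ and $r\le1$.
\item[(b)] $2<p<\infty$, and $\sup_z\mu(B(z,r_0))<2/p$ for some $r_0>0$.
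\end{itemize}
In \textup{(b)} the number $2/p$ cannot be replaced by a larger one.
\end{corollary}

Ortega-Cerd\`a's theorem is the case $\supp\mu=\D$ of (a). An example in
section~\ref{fail} shows that neither $(D)$ nor the connectedness of $X$ can be
omitted from Theorem~\ref{large}.

We do not obtain a necessary and sufficient condition for general weights when
$p>2$. Our last theorem indicates why: in that range subharmonic weights can imitate
all continuous weights, whatever the sign of their Laplacian.

\begin{theorem}\label{universal}
Let $2<p\le\infty$ and let $\psi:\D\to\R$ be continuous. There is a subharmonic
$\phi$ with $\delta^2\Delta\phi\ge1$ such that, for every real function $\theta$ that
is Lipschitz with respect to $d$, the weight $\phi+\theta$ satisfies $(E_p)$ if and
only if $\psi+\theta$ does.
\end{theorem}

As in \cite{OC}, we solve the equation by inserting holomorphic multipliers in a
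standard kernel. Ours are controlled only in the mean, and there is one for each
position of the pole. In the $L^2$ sense they exist for every subharmonic weight.
This is a uniformly local form of the Ohsawa--Takegoshi theorem in the disk, and we
prove it by Berndtsson's method, based on Kato's inequality \cite{B92,B96}. For
$p>2$ we combine it with the approximation of measures by point masses with the same
moments, a technique from \cite{Yu,LM,OC}. The proof of Theorem~\ref{universal}
develops the mechanism behind Berndtsson's example in \cite{OC}: a small atom can
force every solution to vanish.

Section~\ref{measures} contains the facts about measures that we need. The
multipliers are built in section~\ref{multipliers}. The four theorems and the
examples are proved in section~\ref{estimates}.

\section{Regular measures}\label{measures}
Throughout this section $\mu$ satisfies $(M)$. We first set aside a small part of
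$\mu$ that is evenly distributed at large scales. No regularity is needed for this.

\begin{lemma}\label{thin}
There are $R>1$, $c>0$ and points $y_i\in\supp\mu$ such that the disks $B(y_i,1)$ are
disjoint, each has mass at least $c$, and every disk of radius $R$ contains one of
them. Hence, for $0<\eta\le c/2$, the measure
\[
\sigma=\eta\sum_i\frac{\mu|_{B(y_i,1)}}{\mu(B(y_i,1))}
\]
satisfies $\sigma\le\mu/2$ and $\eta\le\sigma(B(z,R))\le\sigma(B(z,R+1))\le C_R\,\eta$
for all $z$.
\end{lemma}

\begin{proof}
Cover the disks in $(M)$ by a bounded number of disks of radius $1/2$. One of these
has mass at least some fixed $c>0$. So every point of $\D$ is within a bounded
distance of the set $\{y\in\supp\mu:\mu(B(y,1))\ge c\}$. Take for $\{y_i\}$ a maximal
$2$-separated subset of this set.
\end{proof}

We assume from now on that $\mu$ is $p$-regular for some $p>2$, and we take
$\eta=c/2$. By $(M)$ the connected set $X$ is not compact, so it meets every
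hyperbolic circle centered at one of its points.

\begin{lemma}\label{growth}
There are $M_0\ge1$, $C$ and $\gamma\in(0,1)$, depending only on $A$, such that for
$x\in X$ and $0<r\le s\le1$,
\begin{align}
1+\mu(B(x,2s))&\le C(s/r)^{1/\gamma}\bigl(1+\mu(B(x,r))\bigr),\label{up}\\
\mu(B(x,r))&\le C(r/s)^{\gamma}\mu(B(x,s))\qquad\text{if }\mu(B(x,r))\ge M_0.\label{down}
\end{align}
\end{lemma}

\begin{proof}
Doubling the radius multiplies $1+\mu(B)$ by at most $A+1$, which gives \eqref{up}.
For $r\le1/3$ choose $y\in X$ with $d(x,y)=2r$. Since $B(x,r)\subset B(y,4r)$, we have
$\mu(B(y,r))\ge(A+1)^{-2}\mu(B(x,r))-1$. The disks $B(x,r)$ and $B(y,r)$ are disjoint
and lie in $B(x,3r)$. With $M_0=2(A+1)^2$ we get
$\mu(B(x,3r))\ge(1+1/M_0)\mu(B(x,r))$ whenever $\mu(B(x,r))\ge M_0$. Iteration gives
\eqref{down}.
\end{proof}

We introduce a large number $M\ge M_0$, which will depend only on $A$, and a small
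number $\tau>0$, which will be chosen last. Define
\[
\rho(z)=\sup\{r\le\tau:\ \mu(B(z,r))\le M\}.
\]
This function is $1$-Lipschitz. It is positive, because $(N_p)$ forces all atoms to
have mass less than $1$. We call $x\in X$ \emph{heavy} if $\rho(x)<\tau$, and
\emph{light} otherwise. Always $\mu(B(x,\rho(x)))\le M$, and
$\mu(B(x,2\rho(x)))>M$ if $x$ is heavy.

Suppose that $x$ is heavy, $y\in X$ and $d(x,y)+2\rho(x)+2\rho(y)\le s\le1$. Then
Lemma~\ref{growth} gives
$M(s/\rho(x))^\gamma\lesssim\mu(B(x,s))\le\mu(B(y,2s))\lesssim M(s/\rho(y))^{1/\gamma}$,
that is,
\begin{equation}\label{flat}
\frac{\rho(y)}s\lesssim\Bigl(\frac{\rho(x)}s\Bigr)^{\gamma^2},
\end{equation}
with a constant that depends only on $A$. If $\rho(x)<\rho(y)$ then $x$ is heavy, and
we may take $s=(K+4)\rho(y)$. We obtain
\begin{equation}\label{compar}
\rho(x)\simeq\rho(y)\qquad\text{if }x,y\in X\text{ and }d(x,y)\le K\max(\rho(x),\rho(y)),
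\end{equation}
with constants that depend only on $A$ and $K$, provided $(K+4)\tau\le1$. We will use
finitely many values of $K$, all depending only on $A$, and $\tau$ is always assumed
small in terms of them.

By the Vitali covering lemma there are points $x_j\in X$ such that, with
$\rho_j=\rho(x_j)$, the disks $B(x_j,2\rho_j)$ are disjoint and the disks
$B_j=B(x_j,10\rho_j)$ cover $X$. The cover is locally finite. We call $j$ heavy or
light according as $x_j$ is. Disjointness gives
\begin{equation}\label{area}
\sum_{d(z,x_j)<2}\rho_j^2\lesssim1 .
\end{equation}
Split $X$ into Borel sets $Q_j$ with $X\cap B(x_j,2\rho_j)\subset Q_j\subset B_j$, and
join $i\ne j$ by an edge if $B_i\cap B_j\ne\emptyset$. This graph is infinite, and it
is connected because $X$ is. By \eqref{compar} and disjointness, its degrees are
bounded by a number $\kappa$ that depends only on $A$. We now fix
$M=\max(M_0,2\kappa+4)$.

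\begin{lemma}\label{partition}
There is a decomposition $\mu=\sigma+\sigma'+\sum_{j\text{ heavy}}\mu_j$ into positive
measures with the following properties, where $K$ depends only on $A$.
\begin{itemize}
\item[(i)] $\mu_j$ is carried by $B(x_j,K\rho_j)$, and its mass is an integer
$n_j\in[2,K]$.
\item[(ii)] $\sigma'$ is carried by $\{x\in X:\rho(x)\ge\tau/K\}$, and
$\sup_z\sigma'(B(z,1))<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu'=\mu-\sigma\ge\mu/2$. For heavy $j$ we have $\mu'(Q_j)\ge\kappa+2$. Orient the
edges so that every edge between a heavy and a light index leaves the heavy one. We
look for numbers $t_e\in\R/\Z$ such that
\[
\mu'(Q_j)-\sum_{e\text{ leaves }j}t_e+\sum_{e\text{ enters }j}t_e\equiv0\pmod1
\qquad\text{for all heavy }j.
\]
The equations for $j$ in a finite set $S$ can be solved: for each $j\in S$, add
$\pm\mu'(Q_j)$ to the edges of a path from $j$ to a vertex outside $S$. Since a
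product of circles is compact, all the equations can be solved at once.

Represent $t_e$ in $[0,1)$. For each edge $e$ leaving a heavy $j$, transfer the measure
$t_e\,\mu'|_{Q_j}/\mu'(Q_j)$ to the other end of $e$. Each heavy index keeps a mass of
at least $2$. Let $\mu_j$ be what it keeps together with what it receives, and let
$\sigma'$ be the rest of $\mu'$. Then (i) follows from \eqref{compar} and \eqref{up}.
The measure $\sigma'$ lives on the sets $Q_i$ with $i$ light or adjacent to a light
index. There $\rho\simeq\tau$ and $\mu(Q_i)\lesssim1$, so (ii) follows from
\eqref{area}.
\end{proof}

\begin{lemma}\label{bounds}
Let $P(z)=\int\log^+\bigl(\rho(\xi)/d(z,\xi)\bigr)\,d\mu(\xi)$. The following are
bounded uniformly in $z\in\D$ (the bounds may depend on $\tau$):
\[
\sum_{\substack{j\text{ heavy}\\ d(z,x_j)<1}}\Bigl(\frac{\rho_j}{2\rho_j+d(z,x_j)}\Bigr)^3,
\qquad \av{e^P}{p,B(z,1)},\qquad
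\int\log^+\frac{\tau}{\max(d(z,\xi),\rho(\xi))}\,d(\sigma+\sigma')(\xi).
\]
\end{lemma}

\begin{proof}
In the sum put $s_j=2\rho_j+d(z,x_j)$, and let $s_{j_0}$ be the smallest of these
numbers. Consider the indices with $2^ks_{j_0}\le s_j<2^{k+1}s_{j_0}$, and let
$s=2^{k+2}s_{j_0}$. Their disks $B(x_j,2\rho_j)$ are disjoint and lie in $B(z,s)$, so
$\sum\rho_j^2\lesssim s^2$. If $s\le1$, then \eqref{flat} with $x=x_{j_0}$ gives
$\rho_j/s\lesssim2^{-k\gamma^2}$, and these indices contribute $O(2^{-k\gamma^2})$. Only
a bounded number of values of $k$ with $s>1$ occur, and each contributes $O(1)$.

By \eqref{compar}, $P$ vanishes outside $\bigcup_jB(x_j,K_1\rho_j)$ for some $K_1$. If
$w\in B(x_j,K_1\rho_j)$, $\xi\in X$ and $d(w,\xi)<\rho(\xi)$, then \eqref{compar} gives
$\rho(\xi)\le K_2\rho_j$ and $\xi\in B(x_j,K_2\rho_j)$ for some $K_2\ge K_1$. Hence
$P\le P_{x_j,K_2\rho_j}$ on $B(x_j,K_1\rho_j)$. The mass of $B(x_j,2K_2\rho_j)$ is
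bounded by \eqref{up}, so $(N_p)$ gives $\av{e^P}{p,B(x_j,K_1\rho_j)}\lesssim1$. This
is enough if $p=\infty$. If $p<\infty$ we add the integrals of $e^{pP}$ and use
\eqref{area}.

The last integral equals $\int_0^\tau(\sigma+\sigma')(Y_s)\,ds/s$, where
$Y_s=\{\xi\in X\cap B(z,s):\rho(\xi)<s\}$. The part with $\sigma'$ is bounded by
Lemma~\ref{partition}(ii). Suppose that $Y_s$ meets $B(y_i,1)$ at a point $\xi$; this
happens for boundedly many $i$. Then $\xi$ is heavy, $\mu(B(\xi,2s))>M$ and
$Y_s\subset B(\xi,2s)$. By \eqref{down} and $(D)$,
\[
\mu(Y_s)\lesssim s^\gamma\mu(B(\xi,1/2))\le s^\gamma\mu(B(y_i,2))
\lesssim s^\gamma\mu(B(y_i,1)).
\]
Therefore $\sigma(Y_s)\lesssim s^\gamma$.
\end{proof}

The next lemma reduces the equivalences in the Corollary to Theorem~\ref{large} and
the necessity of $(M)$. Here regularity is a conclusion and is not assumed.

\begin{lemma}\label{examples}
Let $\mu$ satisfy $(M)$. In case \textup{(a)} of the Corollary $\mu$ is
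$\infty$-regular, and in case \textup{(b)} it is $p$-regular.
\end{lemma}

\begin{proof}
In case (a) take $X=\supp\mu$. The doubling inequality has no additive term, so the
proof of Lemma~\ref{growth} gives \eqref{down} with no restriction on the mass. If
$s\le r/2$ and $B(z,s)\cap B(x,r)$ contains a point $w\in X$, then the mass of this
intersection is at most $\mu(B(w,2s))\lesssim(s/r)^\gamma\mu(B(x,2r))$. Integrating
against $ds/s$ we get $P_{x,r}\lesssim\mu(B(x,2r))$.

In case (b) take $X=\D$, assume $r_0\le1$, and put $a=\sup_z\mu(B(z,r_0))$. Disks of
radius $2$ have bounded mass, so $(D)$ holds. Cover $B(x,r)$ by a bounded number of
disks $B(z,r_0r/2)$. On each of them, the part of $P_{x,r}$ due to the mass outside
$B(z,r_0r)$ is bounded. By Jensen's inequality, $e^{pP_{x,r}}$ is then at most a
constant times an average of functions $\max(1,r/d(\cdot,w))^{pa}$. These have
bounded means on $B(x,r)$ because $pa<2$.
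\end{proof}

\section{The multipliers}\label{multipliers}
\begin{definition}
A Borel function $\psi$ \emph{has $L^p$ multipliers} if there are $C$ and $\beta<1$
such that for almost every $\zeta\in\D$ some $h_\zeta\in\Hol(\D)$ satisfies
$|h_\zeta(\zeta)|\ge e^{\psi(\zeta)}>0$ and
\begin{equation}\label{mult}
\av{h_\zeta e^{-\psi}}{p,B(z,1)}\le C\quad(z\in\D),\qquad
\av{h_\zeta e^{-\psi}}{p,B(\zeta,r)}\le Cr^{-\beta}\quad(0<r\le1).
\end{equation}
\end{definition}

When $p>2$ the second inequality follows from the first, with $\beta=2/p$.

\begin{proposition}\label{L2}
Let $\psi$ be subharmonic in $\D$ and let $\psi(\zeta)>-\infty$. There is
$h\in\Hol(\D)$ with $h(\zeta)=e^{\psi(\zeta)}$ such that, for all $z\in\D$ and $0<r\le1$,
\[
\av{he^{-\psi}}{2,B(z,1)}\le C,\qquad \av{he^{-\psi}}{2,B(\zeta,r)}\le C\log(e/r).
\]
The constant $C$ is absolute.
\end{proposition}

\begin{proof}
By M\"obius invariance we may take $\zeta=0$. For $z\ne0$ let $D_z$ be the Euclidean disk
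with center $z$ and radius $s=\frac14\min(|z|,1-|z|)$. It is enough to find $h$ with
$h(0)=e^{\psi(0)}$ and
\begin{equation}\label{whitney}
\frac1{m(D_z)}\int_{D_z}|h|^2e^{-2\psi}\,dm\le C\log^2\frac e{|z|}\qquad(z\ne0).
\end{equation}

Suppose first that $\psi$ is smooth in $\overline\D$. Let $L=\partial-\psi_z$, whose
formal adjoint is $L^*=-\dbar-\psi_{\bar z}$. A computation gives
\[
4L^*L=-(\nabla+ia)^2+\Delta\psi,\qquad a=(\psi_y,-\psi_x).
\]
Let $\chi_n\ge0$ be smooth and radial, with integral $1$ and support in $|z|<1/n$. As
$\Delta\psi\ge0$, the Dirichlet problem $L^*Lw=-\pi\chi_n$, $w|_{\partial\D}=0$, has a
smooth solution. Kato's inequality \cite{Ka}, which says that
$\Delta|w|\ge\Re\bigl(\operatorname{sgn}\bar w\,(\nabla+ia)^2w\bigr)$ in the sense of
distributions, yields $\Delta|w|\ge-4\pi\chi_n$. By the maximum principle,
\[
|w(z)|\le2\int\log\frac1{[z,\xi]}\,\chi_n(\xi)\,dm(\xi)\le2\log\frac1{|z|}.
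\]

The function $u_n=e^\psi Lw$ solves $\dbar u_n=\pi e^\psi\chi_n$. Let $\chi$ be a real
cutoff supported in $2D_z$, equal to $1$ on $D_z$, with $|\nabla\chi|\lesssim1/s$. For
large $n$ we have $L^*Lw=0$ in $2D_z$. Pairing this with $\chi^2w$ gives
$\|\chi Lw\|_{L^2(m)}\le2\|w\,\partial\chi\|_{L^2(m)}$. Therefore
\[
\frac1{m(D_z)}\int_{D_z}|u_n|^2e^{-2\psi}\,dm\lesssim s^{-2}\sup_{2D_z}|w|^2
\lesssim|z|^{-2}\log^2\frac e{|z|}.
\]
The functions $u_n(z)-\int e^{\psi(\xi)}\chi_n(\xi)(z-\xi)^{-1}dm(\xi)$ are holomorphic in
$\D$, and by this estimate they form a normal family. A subsequence of $u_n$ thus
converges, away from $0$, to a function $u$ such that $u-e^{\psi(0)}/z$ is holomorphic.
Then $h=zu$ satisfies \eqref{whitney}.

For general $\psi$, radial mollification followed by a dilation gives subharmonic
functions $\psi_k$, smooth in $\overline\D$ and locally uniformly bounded above, with
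$\psi_k(0)\to\psi(0)$ and $\psi_k\to\psi$ a.e. The corresponding $h_k$ form a normal
family, and \eqref{whitney} passes to the limit by Fatou's lemma.
\end{proof}

To make use of $(M)$ we smooth a part of $\mu$ by means of the local potential of
\cite[\S4.1]{OC}. Let $R$ be as in Lemma~\ref{thin}. For a locally finite positive
measure $\omega$ put
\[
V_\omega(z)=\int\Bigl(\log[z,\xi]-\frac1{\lambda(B(\xi,R))}\int_{B(\xi,R)}\log[z,w]\,d\lambda(w)\Bigr)d\omega(\xi).
\]
The integrand lies between $\log[z,\xi]$ and $0$. By the mean value property it vanishes
when $d(z,\xi)\ge R$. Hence
\begin{equation}\label{V}
0\le-V_\omega(z)\le\int_{B(z,R)}\log\frac1{[z,\xi]}\,d\omega(\xi),\qquad
\frac{\Delta V_\omega}{2\pi}=\omega-\widetilde\omega,
\end{equation}
where $d\widetilde\omega=\omega(B(\cdot,R))\,d\lambda/\lambda(B(0,R))$. Note also that
$\Delta\log\delta=-4\lambda$. We identify a locally integrable function that has a
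nonnegative Laplacian with its subharmonic representative, so some identities below
hold only almost everywhere.

\begin{proposition}\label{multsmall}
If $\mu$ satisfies $(M)$ and $1\le p<2$, then $\psi=\phi+\eps\log\delta$ has $L^p$
multipliers for some $\eps\in(0,1)$.
\end{proposition}

\begin{proof}
Choose $t\ge4$ with $1/t\le1/p-1/2$. In Lemma~\ref{thin} take $\eta$ so small that
$C_R\eta\le1/t$, and let $V=V_\sigma$. By \eqref{V} and Jensen's inequality, $e^{-tV}$ is
bounded on $B(z,1)$ by an average of functions $[\cdot,\xi]^{-1}$. So
$\av{e^{-V}}{t,B(z,1)}\lesssim1$, and consequently
$\av{e^{-V}}{t,B(z,r)}\lesssim r^{-1/2}$ for $r\le1$.

The Riesz measure of $\phi-V$ is $\mu-\sigma+\widetilde\sigma\ge\eta\lambda/\lambda(B(0,R))$.
Hence $\psi_0=\psi-V$ is subharmonic if $\eps$ is small. Let $h_\zeta$ be given by
Proposition~\ref{L2} for $\psi_0$. Then $|h_\zeta(\zeta)|\ge e^{\psi(\zeta)}$ because
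$V\le0$, and
\[
\av{h_\zeta e^{-\psi}}{p,B}\le\av{h_\zeta e^{-\psi_0}}{2,B}\av{e^{-V}}{t,B}.
\]
This gives \eqref{mult} with $\beta=3/4$.
\end{proof}

\begin{proposition}\label{multlarge}
If $\mu$ satisfies $(M)$ and is $p$-regular, $2<p\le\infty$, then
$\psi=\phi+\eps\log\delta$ has $L^p$ multipliers for some $\eps\in(0,1)$.
\end{proposition}

\begin{proof}
We use the decomposition of Lemma~\ref{partition}, and $j$ runs over the heavy indices.
The measures $\mu_j$ will be replaced by point masses, and $\sigma+\sigma'$ will be
smoothed.

Let $w_j(z)=(z-x_j)/(1-\bar x_jz)$, and define $a_j$ and $b_j$ by
\[
n_ja_j=\int w_j\,d\mu_j,\qquad 2b_j^2=\int(w_j-a_j)^2\,d\mu_j.
\]
Let $\omega_j$ be the sum of the unit masses at the points where $w_j=a_j\pm b_j$ and of a
mass $n_j-2$ at the point where $w_j=a_j$. Then $\mu_j-\omega_j$ annihilates $1$, $w_j$ and
$w_j^2$. After enlarging $K$, which still depends only on $A$, both measures are carried
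by $B(x_j,K\rho_j)$. We require $6K\tau<1$. The potential
\[
U_j(z)=\int\log|w_j(z)-w_j(\xi)|\,d(\mu_j-\omega_j)(\xi)
\]
satisfies, by the power series of the logarithm,
\begin{equation}\label{far}
|U_j|+|w_j|\,|\nabla_{w_j}U_j|\lesssim\bigl(\rho_j/d(z,x_j)\bigr)^3\qquad
\text{if }3K\rho_j\le d(z,x_j)\le1 .
\end{equation}
Fix a smooth function $\chi$ that equals $1$ on $[0,1/2]$ and $0$ on $[3/4,\infty)$, and
let $W=\sum_j\chi(d(\cdot,x_j))U_j$. By \eqref{far} and \eqref{area},
\[
\frac{\Delta W}{2\pi}=\sum_j(\mu_j-\omega_j)+e_0\lambda,\qquad
|e_0(z)|\lesssim\sum_{d(z,x_j)<1}\rho_j^3\lesssim\tau,
\]
with constants independent of $\tau$.

Let $g\in\Hol(\D)$ have zero divisor $\sum\omega_j$, and let $V=V_{\sigma+\sigma'}$. The
Riesz measure of
\[
\psi_0=\psi-V-W-\log|g|
\]
is $\widetilde\sigma+\widetilde{\sigma'}-(e_0+2\eps/\pi)\lambda$. The density of
$\widetilde\sigma$ has a positive lower bound independent of $\tau$. So we can now fix
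$\tau$ and $\eps$ small enough to make $\psi_0$ subharmonic, with
$\Delta\psi_0\lesssim\lambda$. On each disk of radius $1$, $\psi_0$ is then within a bounded
distance of a harmonic function. By the sub-mean value inequality, the functions
$k_\zeta$ that Proposition~\ref{L2} provides for $\psi_0$ satisfy
\[
k_\zeta(\zeta)=e^{\psi_0(\zeta)},\qquad |k_\zeta|\lesssim e^{\psi_0}\ \text{ in }\D.
\]

Next we estimate $V+W$. By \eqref{far} and the first bound in Lemma~\ref{bounds}, the
terms of $W(z)$ with $d(z,x_j)\ge3K\rho_j$ have a bounded sum, and there are only
boundedly many other terms. In these,
$\log|w_j(z)-w_j(\xi)|=\log\rho_j-\log^+(\rho_j/d(z,\xi))+O(1)$. Since $\mu_j-\omega_j$ has
total mass zero, we get $-V-W=\Pi-\Lambda+O(1)$, where
\[
\Pi=-V+\sum_j\int\log^+\frac{\rho_j}{d(\cdot,\xi)}\,d\mu_j(\xi),\qquad
\Lambda=\sum_j\int\log^+\frac{\rho_j}{d(\cdot,\xi)}\,d\omega_j(\xi).
\]
We claim that $0\le\Pi\le P+O(1)$. In the terms with $\mu_j$ we may replace $\rho_j$ by
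$\rho(\xi)$ with a bounded error, by \eqref{compar}. By \eqref{V},
$-V(z)\le O(1)+\int\log^+(\tau/d(z,\xi))\,d(\sigma+\sigma')(\xi)$. The claim now follows from
the identity
\[
\log^+\frac\tau{d(z,\xi)}=\log^+\frac{\rho(\xi)}{d(z,\xi)}+\log^+\frac\tau{\max(d(z,\xi),\rho(\xi))}
\]
and the third bound in Lemma~\ref{bounds}.

Finally we move the zeros away from $\zeta$. Replace each point $\xi$ of each $\omega_j$ for
which $d(\xi,\zeta)<\rho_j$ by a point $\xi'$ with $d(\xi',\zeta)=\rho_j$. The number of such
points is bounded. Multiplying $g$ by the corresponding quotients of Blaschke factors, we
obtain $g_\zeta\in\Hol(\D)$. Let $\Lambda_\zeta$ be defined like $\Lambda$ with the new zeros, so
that $\Lambda_\zeta\ge0$ and $\Lambda_\zeta(\zeta)=0$. Since
$\max([z,\xi],\rho_j)\simeq\max([z,\xi'],\rho_j)$, we have
$|g_\zeta|\simeq|g|e^{\Lambda-\Lambda_\zeta}$. Thus
\[
|k_\zeta g_\zeta|e^{-\psi}\simeq|k_\zeta|e^{-\psi_0}e^{\Pi-\Lambda_\zeta}.
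\]
This is $\lesssim e^P$ almost everywhere, and for almost every $\zeta$ it is $\gtrsim1$ at
$\zeta$. By the second bound in Lemma~\ref{bounds}, a fixed multiple of $k_\zeta g_\zeta$ is
an $L^p$ multiplier.
\end{proof}

\section{The $\dbar$-estimates}\label{estimates}
We begin with duality, which gives the necessity of $(M)$. We then solve the equation with
the multipliers, treat the exponent $2$, and finish with the counterexamples.

\subsection{The dual inequality}
Let $1/p+1/q=1$. If $\dbar u=f$ and $\alpha\in C^\infty_c(\D)$, then
$\int f\alpha\,dm=-\int u\,\dbar\alpha\,dm$. Hence $(E_p)$ implies
\begin{equation}\label{dual}
\|\alpha e^\phi\|_{L^q(\nu)}\le C\|\delta\,\dbar\alpha\,e^\phi\|_{L^q(\nu)},\qquad\alpha\in C_c^\infty(\D).
\end{equation}
For $p=2$ the converse holds by the Hahn--Banach theorem, and \eqref{dual} extends by
mollification to compactly supported $\alpha\in W^{1,2}$, since $e^\phi$ is locally bounded.
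If $\varphi$ is an automorphism of $\D$, the substitution
$\alpha\mapsto(\alpha\circ\varphi)(\varphi')^{1/q}$ shows that \eqref{dual} holds for
$\phi\circ\varphi$ with the same constant.

Inequality \eqref{dual} is false for $\phi=0$. Indeed, let
$\alpha=\chi(T^{-1}\log(1/\delta))$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$. Since $\nu\{\log(1/\delta)\le t\}=\pi t$, the left side is at least
$(\pi T)^{1/q}$, while the right side is $O(T^{1/q-1})$ as $T\to\infty$.

\begin{lemma}\label{necessary}
For every $p\in[1,\infty]$, $(E_p)$ implies $(M)$.
\end{lemma}

\begin{proof}
If $(M)$ fails, there are automorphisms $\varphi_n$ such that the Riesz measure of
$\phi\circ\varphi_n$ gives $B(0,n)$ a mass less than $1/n$. Fix $\chi\in C_c^\infty(\D)$. In a disk
that contains its support write $\phi\circ\varphi_n=\Re F_n+G_n$, with $F_n$ holomorphic and
$G_n\le0$ a Green potential. Then $G_n\to0$ in $L^1$, hence a.e.\ along a subsequence. Apply
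\eqref{dual} for $\phi\circ\varphi_n$ to $\alpha=\chi e^{-F_n}$ and let $n\to\infty$. We obtain
\eqref{dual} for the weight $0$ and the arbitrary function $\chi$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{small} and \ref{large}}
Both theorems follow from Lemma~\ref{necessary}, Propositions~\ref{multsmall} and
\ref{multlarge}, and the next lemma.

\begin{lemma}\label{kernel}
Suppose that $\psi=\phi+\eps\log\delta$ has $L^p$ multipliers, where $0<\eps<1$. Then
\[
Tf(z)=\frac1\pi\int_\D\frac{h_\zeta(z)}{h_\zeta(\zeta)}\,\frac{1-|\zeta|^2}{1-\bar\zeta z}\,
\frac{f(\zeta)}{z-\zeta}\,dm(\zeta)
\]
solves $\dbar u=f$, and $\|Tf\|_{s,\phi}\lesssim\|\delta f\|_{s,\phi}$ for all $s\in[1,p]$.
\end{lemma}

\begin{proof}
The pairs $(\zeta,h)\in\D\times\Hol(\D)$ that satisfy the conditions in the definition form a
Borel set, because the means in \eqref{mult} are lower semicontinuous in $h$ and in the disk.
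A Borel subset of a product of Polish spaces has a universally measurable section over its
projection (Jankov--von Neumann, \cite[18.1]{Ke}). So we may assume that $h_\zeta$ depends
measurably on $\zeta$.

Put $F=\delta|f|e^{-\phi}$ and $H(z,\zeta)=|h_\zeta(z)|e^{-\psi(z)}$. Then
\[
|Tf(z)|e^{-\phi(z)}\le\int_\D\frac{\delta(z)^\eps\delta(\zeta)^{1-\eps}}{|1-\bar\zeta z||z-\zeta|}
H(z,\zeta)F(\zeta)\,d\nu(\zeta).
\]
Let $I_*(z)$ be the part of this integral where $d(z,\zeta)\ge1$, and for $k\ge0$ let $I_k(z)$ be
the part where $2^{-k-1}\le d(z,\zeta)<2^{-k}$. Note that \eqref{mult} holds with $s$ in place
of $p$.

Minkowski's inequality and \eqref{mult} give
\[
\av{I_*}{s,B(a,1)}\lesssim\int_\D\frac{\delta(a)^\eps\delta(\zeta)^{1-\eps}}{|1-\bar\zeta a|^2}F(\zeta)\,d\nu(\zeta).
\]
This last kernel has bounded $\nu$-integrals in each variable, by the standard estimate
$\int\delta(w)^{-t}|1-\bar wz|^{-2}dm(w)\lesssim\delta(z)^{-t}$ for $0<t<1$. It is therefore bounded
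on $L^s(\nu)$. By Fubini's theorem the $L^s(\nu)$ norms of $I_*$ and of
$a\mapsto\av{I_*}{s,B(a,1)}$ are comparable. Hence $\|I_*\|_{L^s(\nu)}\lesssim\|F\|_{L^s(\nu)}$.

With $r=2^{-k}$ we have $I_k(z)\lesssim r^{-1}\int_{B(z,r)}H(z,\zeta)F(\zeta)\,d\lambda(\zeta)$. For
$s<\infty$, H\"older's inequality and \eqref{mult} give
\[
\int I_k^s\,d\nu\lesssim r^{s-2}\int F(\zeta)^s\int_{B(\zeta,r)}H(z,\zeta)^s\,d\lambda(z)\,d\nu(\zeta)
\lesssim r^{(1-\beta)s}\int F^s\,d\nu.
\]
For $s=\infty$ we get directly $\|I_k\|_\infty\lesssim r^{1-\beta}\|F\|_\infty$. As $\beta<1$, these
bounds can be summed.

The kernel of $T$ differs from $1/(\pi(z-\zeta))$ by a holomorphic function of $z$. The estimates
above show that the integral converges absolutely in $L^1_{\rm loc}$, so $\dbar Tf=f$ by
Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{two}}
Capacity and the class of rational functions are M\"obius invariant, and finite sets have
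capacity zero. We will use the standard inequality
$\capa\{|\xi|>t\}\le t^{-2}\int|\nabla\xi|^2dm$ for quasicontinuous $\xi\in W_0^{1,2}(\D)$.

\emph{Necessity.} Suppose that $(E_2)$ holds and that \eqref{capcond} fails for all $R$ and $c$.
Fix $\chi\in C^\infty_c(\D)$, supported in $B(0,R)$. There are M\"obius translates $\phi_n$ of
$\phi$, rational functions $g_n$ and sets $F_n$ with $\capa F_n\to0$ such that
$|\phi_n-\log|g_n||\le1$ in $B(0,R)\setminus F_n$. We include in $F_n$ the zeros and poles of
$g_n$ in $B(0,R)$. Choose $\xi_n\to0$ in $W^{1,2}_0(\D)$, with $0\le\xi_n\le1$ and $\xi_n=1$ a.e.\
near $F_n$. Applying \eqref{dual} for $\phi_n$ to $\alpha=\chi(1-\xi_n)/g_n$, we get
\[
\|\chi(1-\xi_n)\|_{L^2(\nu)}\le Ce^2\bigl\|\delta\,\dbar\bigl(\chi(1-\xi_n)\bigr)\bigr\|_{L^2(\nu)}.
\]
In the limit this is \eqref{dual} for the weight $0$, which is false.

\emph{Sufficiency.} For $\alpha\in C_c^\infty(\D)$ put
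\[
v=|\alpha|e^\phi,\qquad I=\int\delta|\dbar\alpha|^2e^{2\phi}\,dm,\qquad J=\int v^2\,d\nu.
\]
We first show that $v$ is a quasicontinuous function in $W_0^{1,2}(\D)$ and that
\begin{equation}\label{energy}
\int\delta|\nabla v|^2\,dm\le4I+4\sqrt{IJ}.
\end{equation}
Suppose that $\phi$ is smooth. Let $w=\alpha e^\phi$, $D=\dbar-\phi_{\bar z}$ and
$D'=\partial+\phi_z=-D^*$. Then $Dw=e^\phi\dbar\alpha$, $DD'-D'D=2\phi_{z\bar z}$, and
$\partial|w|^2=\bar wD'w+w\overline{Dw}$. Integration by parts gives
\[
\int\bigl(\delta|D'w|^2+2\delta\phi_{z\bar z}|w|^2+|w|^2\bigr)dm
=\int\delta|Dw|^2dm-2\Re\int\bar z\,\bar w\,Dw\,dm\le I+2\sqrt{IJ}.
\]
Since $|\nabla v|\le|Dw|+|D'w|$, \eqref{energy} follows. In general, take smooth subharmonic
functions $\phi_k\downarrow\phi$ near $\supp\alpha$. The continuous functions $|\alpha|e^{\phi_k}$ are
bounded in $W_0^{1,2}$ and converge to $v$ at every point. Suitable convex combinations of them
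converge in norm, so $v$ is quasicontinuous, and \eqref{energy} passes to the limit.

Now suppose that $(E_2)$ fails, and fix $R$. Then \eqref{dual} fails, so $I/J$ can be made
arbitrarily small. By \eqref{energy}, so can the quotient of
$\int\delta(|\nabla v|^2+|\dbar\alpha|^2e^{2\phi})\,dm$ by $J$. For every $F\ge0$,
\[
\int_\D\Bigl(\int_{B(a,R+1)}F\,d\lambda\Bigr)d\nu(a)\simeq\int_\D F\,d\nu,
\]
with constants that depend only on $R$. Hence there are disks $B(a,R+1)$ on which the quotient of
$\int(|\nabla v|^2+|\dbar\alpha|^2e^{2\phi})\,dm$ by $\int v^2d\lambda$ is arbitrarily small. Both
integrals are conformally invariant, so we may move these disks to $B=B(0,R+1)$. We obtain
translates $\phi_n$ of $\phi$ and functions $\alpha_n\in C_c^\infty(\D)$ such that, with
$v_n=|\alpha_n|e^{\phi_n}$,
\[
\av{v_n}{2,B}=1,\qquad\int_B\bigl(|\nabla v_n|^2+|\dbar\alpha_n|^2e^{2\phi_n}\bigr)dm\to0.
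\]
By Poincar\'e's inequality, $v_n\to1$ in $W^{1,2}(B)$.

The set $K_n=\{w\in\overline{B(0,R)}:v_n(w)\ge1/2\}$ is compact, because $v_n$ is upper
semicontinuous. On it $\alpha_n\neq0$ and $|\dbar\alpha_n/\alpha_n|\le2|\dbar\alpha_n|e^{\phi_n}$. So there
are open sets $O_n\supset K_n$, relatively compact in $\{\alpha_n\ne0\}$, such that the bounded
functions $b_n=\mathbf 1_{O_n}\dbar\alpha_n/\alpha_n$ tend to $0$ in $L^2(m)$. The Cauchy transform
$s_n$ of $b_n$ is continuous, solves $\dbar s_n=b_n$, and tends to $0$ in $W^{1,2}(\D)$. The function
$e^{s_n}/\alpha_n$ is holomorphic and has no zeros in $O_n$. By Runge's theorem there is a rational
function $g_n$ with
\[
\bigl|\phi_n-\log|g_n|\bigr|\le|\log v_n|+|s_n|+\tfrac1{10}\qquad\text{on }K_n.
\]
The subset of $B(0,R)$ where $|\phi_n-\log|g_n||>1$ is therefore contained in
$\{|v_n-1|>1/2\}\cup\{|s_n|>1/5\}$. Multiply $v_n-1$ and $s_n$ by a fixed cutoff that is supported in
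$B$ and equals $1$ on $B(0,R)$. The capacitary inequality then shows that the capacity of this
subset tends to $0$. So \eqref{capcond} fails for every $R$ and $c$. \qed

\subsection{Weights for which the estimate fails}\label{fail}
\begin{proof}[Proof of Theorem~\ref{universal}]
A bounded change of the weight does not affect $(E_p)$, so we may assume that $\psi$ is smooth. Fix
any $\eps\in(0,1-2/p)$, and then $t\in(2,p)$ with $\eps<2/t-2/p$. In this proof $D(z,r)$ is a
Euclidean disk.

Choose a positive function $r(z)\le\delta(z)/100$, with Euclidean Lipschitz constant at most $1/100$,
so small that on $D(z,3r(z))$ the oscillation of $\psi$ is at most $1$ and
$|\Delta\psi|+\delta^{-2}\le\eps/r(z)^2$. By the Vitali covering lemma there are disks
$D_j=D(z_j,r_j)$, $r_j=r(z_j)$, that cover $\D$ and such that the disks $\frac15D_j$ are disjoint.
The disks $3D_j$ have bounded overlap, and those that meet have comparable radii. Put
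\[
E=\eps\sum_j\Bigl(\log\frac{r_j}{|z-z_j|}-\frac12+\frac{|z-z_j|^2}{2r_j^2}\Bigr)\mathbf 1_{D_j}\ge0,
\qquad\phi=\psi+E+\log|g|,
\]
where $g\in\Hol(\D)$ has simple zeros exactly at the points $z_j$. Then $\Delta\phi$ consists of an
atom of mass $2\pi(1-\eps)$ at each $z_j$ and of the density
$\Delta\psi+2\eps\sum r_j^{-2}\mathbf 1_{D_j}\ge\delta^{-2}$.

Let $\Psi=\psi+\theta$, which has bounded oscillation on the disks $3D_j$. For a function $v$ let
$v_j$ be its $L^t$ mean over $3D_j$, and put $v^\sharp=\sum v_j\mathbf 1_{3D_j}$. The singularities of
$e^E$ are separated and of order $\eps<2(1/t-1/p)$. So H\"older's inequality on each $3D_j$ gives
\begin{equation}\label{sharp}
\|v^\sharp\|_{p,\Psi}\lesssim\|v\|_{p,\Psi+E}\le\|v\|_{p,\Psi}.
\end{equation}
In particular $\|v\|_{p,\Psi+E}<\infty$ implies $v\in L^2_{\rm loc}$.

We have $\|u\|_{p,\phi+\theta}=\|u/g\|_{p,\Psi+E}$. If $u/g$ and $f/g$ are locally square integrable,
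then $\dbar u=f$ is equivalent to $\dbar(u/g)=f/g$, because a point can be cut off by functions with
arbitrarily small Dirichlet integral. Hence $(E_p)$ holds for $\phi+\theta$ if and only if it holds
for $\Psi+E$.

It remains to compare $\Psi+E$ with $\Psi$. Let $C_j$ be the Cauchy transform of $f\mathbf 1_{3D_j}$.
Since $t>2$, we have $|C_j|\lesssim r_jf_j$. If $\dbar u=f$, then $u-C_j$ is holomorphic in $3D_j$, so
$|u|\lesssim u^\sharp+(\delta f)^\sharp$ almost everywhere. By \eqref{sharp}, $(E_p)$ for $\Psi+E$
implies $(E_p)$ for $\Psi$.

Conversely, take a partition of unity $\{\chi_j\}$ with $\supp\chi_j\subset2D_j$ and
$|\nabla\chi_j|\lesssim1/r_j$, and let $u_0=\sum\chi_jC_j$. Then $\dbar u_0=f+f^*$, where
$|u_0|+\delta|f^*|\lesssim(\delta f)^\sharp$. If $\Psi$ satisfies $(E_p)$, solve $\dbar u^*=f^*$ with that
weight. By \eqref{sharp}, $u=u_0-u^*$ satisfies $\dbar u=f$ and
$\|u\|_{p,\Psi+E}\lesssim\|\delta f\|_{p,\Psi+E}$.
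\end{proof}

\begin{remark}
For $\psi=\theta=0$ we may take $r=c\delta$ with a small constant $c$. Then $\mu$ is the sum of a measure
comparable to $\lambda$ and of separated atoms of mass $1-\eps$, which can be any number in $(2/p,1)$.
Thus $(M)$ holds and $\sup_z\mu(B(z,r_0))\to1-\eps$ as $r_0\to0$. But $(E_p)$ fails, since it fails for
the weight $0$. This proves the last assertion of the Corollary.
\end{remark}

\begin{example}
Let $2<p\le\infty$ and $0<\eps<1-2/p$. Let $\{a_k\}_{k\ge1}$ be a maximal $10$-separated set. In the
coordinate $w=(z-a_k)/(1-\bar a_kz)$, spread a mass $k-\eps$ uniformly over each of the $k$ Euclidean
disks of radius $t_k\le1/(100k)$ centered at the roots of $w^k=10^{-k}$. Let $\mu$ be the sum of all
these measures, and let $\phi$ have Riesz measure $\mu$. Clearly $(M)$ holds.

If $x$ lies in the $k$-th part of the support and $r\le2$, then
$\mu(B(x,r))\simeq k\min(r/t_k,1)^2(1+kr)$. So $(D)$ holds for $X=\supp\mu$, which is not connected.

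Condition $(N_\infty)$ holds even for $X=\D$. Indeed, suppose that $\mu(B(x,2r))\le M$ and that $B(x,r)$
meets one of the small disks of the $k$-th part. If $k\le M+1$, the density of $\mu$ there is bounded in
terms of $M$. If $k>M+1$, then $B(x,2r)$ cannot contain the small disk, so $r\lesssim t_k$ and the density
with respect to $\lambda$ is $O(M/r^2)$. In both cases $P_{x,r}$ is bounded in terms of $M$.

Nevertheless $(E_p)$ fails if the $t_k$ are small enough. In $|w|<1/2$, outside the small disks, we have
$\phi=\Re F+(k-\eps)\log|w^k-10^{-k}|$ with $F$ holomorphic. Test \eqref{dual}, in the coordinate $w$, with
$\alpha=\chi e^{-F}(w^k-10^{-k})^{-k}$. Here $\chi$ is a standard cutoff that is supported in $|w|<1/2$,
vanishes near the small disks, and equals $1$ in $|w|<1/4$ outside their doubles. Then
$|\alpha|e^\phi=\chi|w^k-10^{-k}|^{-\eps}$. The region $|w|<1/20$ shows that the left side of \eqref{dual} is
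$\gtrsim10^{k\eps}$, while
\[
\|\delta\,\dbar\alpha\,e^\phi\|_{L^q(\nu)}\lesssim4^{k\eps}+C_k\,t_k^{1-2/p-\eps}.
\]
Choosing $t_k$ so that the last term is at most $1$, we see that \eqref{dual} fails as $k\to\infty$. Thus
Theorem~\ref{large} is false without the connectedness of $X$ (take $X=\supp\mu$), and it is false
without $(D)$ (take $X=\D$).
\end{example}

\end{document}
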